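# REASONING ABOUT SEQUENCES OF ARBITRARY ORDINAL LENGTH

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The logic LTL($\alpha$) of Demri and Nowak is interpreted over sequences of ordinal length $\alpha$, and its next-time and until operators are indexed by ordinals. Its complexity was known for $\alpha\le\omega^\omega$, and its decidability for larger countable $\alpha$ was left open. We treat all ordinals, countable or not. The exponents in the Cantor normal forms of an instance matter only through their consecutive differences, truncated at a linear threshold, and through the countability of the cofinalities of these differences. Given these finite data, satisfiability and model-checking are PSPACE-complete when the coefficients in next-time indices are unary, even if all other integers are binary. They are EXPSPACE-complete when all integers are binary. The upper bounds are uniform in $\alpha$, and the lower bounds hold for every infinite $\alpha$. We also determine the complexity for a fixed formula, and the notations for countable ordinals under which the logic is decidable.

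## 1. Introduction

**Time scales and ordinals.** A system that can perform infinitely many actions in finite time has executions of transfinite length. To specify such executions, Demri and Nowak [6] introduced a logic LTL($\alpha$) for each ordinal $\alpha$ closed under addition. Its operator $\mathtt X^\beta$ jumps forward by $\beta$ positions, and $\mathtt U^\beta$ is an until operator with deadline $\beta$. Their main theorem concerns $\alpha=\omega^k$ for a fixed integer $k\geq1$. It states that satisfiability and model-checking are PSPACE-complete with unary integers and EXPSPACE-complete with binary integers. Demri and Rabinovich [7] extended the PSPACE bound for satisfiability to $\alpha=\omega^\omega$, with unary integers.

**Beyond $\omega^\omega$-sequences.** Both methods stop at $\omega^\omega$. The automata of [6] record the last exponent of the current position in their finite control. The translation of [7] defines the indexed operators from until and since, but $y=x+\omega^\omega$ is not first-order definable from the order. Demri and Nowak asked whether LTL($\alpha$) is decidable for every countable $\alpha$ [6, Sect. 6]. We are not aware of an earlier answer.

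**Our contribution.** We allow every ordinal $\alpha\geq1$, with no assumption of countability or closure under addition. List the exponents occurring in $\alpha$ and in the indices of a formula in increasing order, and call their consecutive differences the *gaps*. Let $u$ be the number of until subformulae.

- For satisfiability, every gap can be truncated at $u+2$. For model-checking with state set $Q$, every gap can be truncated at $u+|Q|+1$, except that gaps of uncountable cofinality become $\omega_1$ (Theorem 1). These thresholds cannot be lowered by more than 2 in general.
- Given the truncated gaps, both problems are in PSPACE as soon as the coefficients of the $\mathtt X$-indices are unary, and in EXPSPACE in all cases. Both bounds are optimal for every infinite $\alpha$ (Theorems 2 and 3). Binary exponents and binary deadlines thus cost nothing, which improves [6, 7] already for $\alpha\le\omega^\omega$.
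- For a fixed formula, model-checking is in NLOGSPACE when $\alpha<\omega^\omega$. When $\alpha\ge\omega^\omega$ it is in P, and P-hard already for the formula $\top$ (Theorem 4). The hardness proof answers another question of [6, Sect. 4.4].
- If exponents are written in a notation for a countable ordinal, the logic is decidable exactly when the order and the successor relation of the notation are decidable. Every infinite recursive $\alpha$ closed under addition has a notation achieving the bounds above (Theorem 5).

**Related work.** The closest work is [7]. It shows that the logic with unindexed until and since is in PSPACE over any given countable ordinal, and that the length of a model can be truncated at an exponent linear in the formula. We borrow two ideas from it. Pumping is controlled by the size of a basis rather than by the number of states, and summaries of runs are computed by a recursion of small depth. Our Lemma 2 is a variant of its short run property. The PSPACE bound for unindexed operators was extended to other linear orders in [12].

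Pumping lemmas for ordinal automata, including the distinction between countable and uncountable cofinality, are due to Huschenbett, Kartzow and Schlicht [10, 11]. Their threshold is the number of states, which would be exponential here. Lemma 3 is a version of these lemmas in which the threshold is the height of a semilattice. Chen and Zhang [5] recently proved stretching results for first-order properties of coloured ordinals, without indexed operators.

Our Hintikka sequences adapt those of [6], which follow [15]. Storing the distance to the first witness of a bounded until is familiar over $\omega$-sequences, see e.g. [1]. Cutting a model into blocks is the principle of the composition method [13]. The new step is to pump separately inside each gap, with a semilattice whose height depends neither on the exponents nor on the coefficients. Non-emptiness of ordinal automata is in P by [4], and the control problem of [6] is solved in [3]. For the monadic theory of countable ordinals, see [2].

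**Plan of the paper.** Sect. 2 defines the logics and the form of the input. Sect. 3 proves that gaps can be truncated, and Sect. 4 derives the complexity bounds. Sect. 5 applies them to ordinal notations, and Sect. 6 concludes. The longer proofs are in the appendices.

## 2. Temporal Logics on Arbitrary Ordinals

### 2.1. Ordinals

Every ordinal $\xi>0$ has a Cantor normal form $\omega^{e_1}k_1+\dots+\omega^{e_p}k_p$, with *exponents* $e_1>\dots>e_p$ and positive integer *coefficients* $k_j$. We put $\deg(\xi)=e_1$ and $tail(\xi)=e_p$. For $\xi\le\beta$, the ordinal $\beta-\xi$ is defined by $\xi+(\beta-\xi)=\beta$. We use the following facts freely.

- If $\xi<\omega^e\le\rho$, then $\xi+\rho=\rho$.
- If $tail(y)=e$, then $y-z=\omega^e$ for all sufficiently large $z<y$.
- If $\xi,\eta\ge1$, then $\xi\cdot\omega^\eta=\omega^{\deg(\xi)+\eta}$.
- For $\delta\ge1$, the ordinal $\omega^\delta$ has cofinality $\omega$ iff $\mathrm{cf}(\delta)\le\omega$. (Successors have cofinality 1.)

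The *remainders* of $\beta$ form the set $Rem(\beta)=\{\beta-\xi:\xi\le\beta\}$. This set is finite. For $\beta$ in the normal form above, it consists of $0$ and the ordinals $\omega^{e_j}k+\omega^{e_{j+1}}k_{j+1}+\dots+\omega^{e_p}k_p$ with $1\le k\le k_j$. A remainder of a remainder is a remainder.

When $\beta$ is clear from the context, $\lfloor d\rfloor$ denotes the largest remainder of $\beta$ that is at most $d$. We have

$$\lfloor\xi+d\rfloor=\lfloor\xi+\lfloor d\rfloor\rfloor.\tag{1}$$

Indeed, if a remainder $\rho$ satisfies $\xi<\rho\le\xi+d$, then $\rho-\xi$ is a remainder at most $d$, so $\rho\le\xi+\lfloor d\rfloor$.

### 2.2. The Logics LTL($\alpha$)

Let $\alpha\ge1$. Models are maps $\sigma:\alpha\to2^{\mathrm{AP}}$, and formulae are given by

$$\phi::=\top\mid p\mid\neg\phi\mid\phi_1\wedge\phi_2\mid\mathtt X^\beta\phi\mid\phi_1\mathtt U^\beta\phi_2\qquad(p\in\mathrm{AP},\ \beta\le\alpha).$$

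At a position $x<\alpha$, the temporal operators are interpreted as follows.

- $\sigma,x\models\mathtt X^\beta\psi$ iff $x+\beta<\alpha$ and $\sigma,x+\beta\models\psi$.
- $\sigma,x\models\psi_1\mathtt U^\beta\psi_2$ iff there is a *witness* $d<\beta$ such that $x+d<\alpha$, $\psi_2$ holds at $x+d$, and $\psi_1$ holds on $[x,x+d)$.

For $\alpha$ closed under addition, this is the semantics of [6]. We write $\mathtt F^\beta\psi$ for $\top\mathtt U^\beta\psi$ and $\mathtt G^\beta\psi$ for $\neg\mathtt F^\beta\neg\psi$. A model of $\phi$ is a model satisfying $\phi$ at position $0$.

### 2.3. Model-checking

An *ordinal automaton* $\mathcal A=\langle Q,\Sigma,\Delta,E,I,F\rangle$ has a finite state set $Q$, a finite alphabet $\Sigma$ of finite subsets of AP, one-step transitions $\Delta\subseteq Q\times\Sigma\times Q$, limit transitions $E\subseteq2^Q\times Q$, initial states $I$ and final states $F$. All components are listed explicitly, and we write $P\to q$ for $(P,q)\in E$.

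The automaton accepts $\sigma:\alpha\to\Sigma$ if there is $r:\alpha+1\to Q$ such that:

- $r(0)\in I$ and $r(\alpha)\in F$;
- $(r(x),\sigma(x),r(x+1))\in\Delta$ for all $x<\alpha$;
- $P\to r(y)$ for every limit $y\le\alpha$, where $P$ is the set of states occurring cofinally below $y$.

An *instance* $(\alpha,\phi,\mathcal A)$ of model-checking asks whether $\mathcal A$ accepts a model of $\phi$ of length $\alpha$. Satisfiability is the case of the one-state automaton accepting all sequences over the propositions of $\phi$. That automaton is never written down, and its size counts as a constant.

### 2.4. Finite Descriptions of Instances

Let $0=\gamma_0<\dots<\gamma_m$ list $0$ and the exponents in the normal forms of $\alpha$ and of the indices of $\phi$. The *gaps* are the ordinals $\delta_i=\gamma_{i+1}-\gamma_i$ for $i<m$. The *skeleton* is the pair $(\alpha,\phi)$ with each exponent $\gamma_i$ replaced by the integer $i$.

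To *replace the gaps* by non-zero ordinals $\delta_i'$ is to form the instance with the same skeleton and automaton, and with exponents $\gamma'_0=0$, $\gamma'_{i+1}=\gamma'_i+\delta'_i$.

Let $u$ be the number of until subformulae of $\phi$, and put $h=|Q|+u$. Define

$$[\delta]_h=\begin{cases}\delta&\text{if }\delta\le h,\\ h+1&\text{if }\delta>h\text{ and }\mathrm{cf}(\delta)\le\omega,\\ \omega_1&\text{if }\mathrm{cf}(\delta)>\omega.\end{cases}$$

The *description* of an instance consists of its skeleton, its automaton and the list $[\delta_0]_h,\dots,[\delta_{m-1}]_h$, with a symbol for $\omega_1$. Every instance over every ordinal has a finite description. Descriptions are the inputs in Sect. 4, and Sect. 5 explains how to compute them from ordinal notations.

## 3. Automata-based Approach

### 3.1. Coloured Graphs

**Definition 1 (Coloured Graph)** *A coloured graph $\langle S,L,R,\Lambda\rangle$ consists of a finite set $S$ of states, a finite join-semilattice $L$ of colours, edges $R\subseteq S\times L\times S$, and a limit relation $\Lambda\subseteq L\times S$.*

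The *height* of a colour $a$ is the largest number of elements in a chain with maximum $a$. In this subsection, $h$ is any bound on the heights.

A *path* of length $\ell\ge1$ consists of states $(s_x)_{x\le\ell}$ and colours $(a_x)_{x<\ell}$ such that $(s_x,a_x,s_{x+1})\in R$ for $x<\ell$, and $(\lim(y),s_y)\in\Lambda$ for every limit $y\le\ell$. Here the *limit colour* $\lim(y)$ is the join of the colours occurring cofinally below $y$. It equals the join of the colours on $[z,y)$ for all sufficiently large $z<y$. The *profile* of the path is $(s_0,\bigvee_xa_x,s_\ell)$.

An *open path* has limit length $\ell$, and omits $s_\ell$ and the condition at $\ell$. Its profile is $(s_0,\bigvee_xa_x,\lim(\ell))$. It can be *closed* by any state $t$ with $(\lim(\ell),t)\in\Lambda$.

In a path or open path of limit length $\ell$, call $z<\ell$ *late* if every colour of the path occurs before $z$ and the colours on $[z,\ell)$ have join $\lim(\ell)$. All sufficiently large $z$ are late.

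A *loop* is a path with a profile of the form $(t,b,t)$. Concatenating $\omega$ loops with this profile gives an open path with profile $(t,b,b)$. A loop $w$ is *iterable* if $(b,t)\in\Lambda$. In that case, for every limit ordinal $\kappa$, the concatenation $w^\kappa$ is an open path with profile $(t,b,b)$ and length $|w|\cdot\kappa$.

For $\delta\ge1$, let $O_\delta$ be the set of profiles of open paths of length $\omega^\delta$. For $j\in\mathbb N$, let $C_j$ be the set of profiles of paths of length $\omega^j$, so that $C_0=R$. Let $C_j^+$ be the closure of $C_j$ under the product $(s,a,t)(t,a',s')=(s,a\vee a',s')$.

**Lemma 1** *For every $j\in\mathbb N$,*

$$O_{j+1}=\{(s,a,b): b\le a\text{ and }(s,a,t),(t,b,t)\in C_j^+\text{ for some }t\},$$
$$C_{j+1}=\{(s,a,s'):(s,a,b)\in O_{j+1}\text{ and }(b,s')\in\Lambda\text{ for some }b\}.$$

**Proof.** In an open path of length $\omega^{j+1}$, some state $t$ occurs at infinitely many multiples of $\omega^j$. Two late occurrences, far enough apart, give the two triples. Conversely, follow a path for $(s,a,t)$ by $\omega$ copies of a loop for $(t,b,t)$. The second equality holds by definition. $\square$

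**Lemma 2** *If all limit colours of a path have height at most $k$, then some path of length less than $\omega^{k+1}$ has the same profile.*

**Lemma 3** *Let $\delta>h$.*

**(I)** *If $\mathrm{cf}(\delta)\le\omega$, then $O_\delta=O_{h+1}$.*

**(II)** *If $\mathrm{cf}(\delta)>\omega$, then $O_\delta$ consists of the triples $(s,a,b)\in O_{h+1}$ for which some $t$ satisfies $(b,t)\in\Lambda$ and $(t,b,b)\in O_{h+1}$.*

**(III)** *If every loop is iterable, then $O_\delta=O_{h+1}$.*

Lemmas 2 and 3 are proved in Appendices A and B.

### 3.2. Hintikka Sequences

Fix an instance $(\alpha,\phi,\mathcal A)$. From now on, a *state* $s$ consists of:

- an element $q(s)\in Q$ and a set $T(s)$ of subformulae of $\phi$;
- a set $N_\theta(s)\subseteq Rem(\beta)$ for each subformula $\theta=\mathtt X^\beta\psi$;
- an element $v_\theta(s)\in Rem(\beta)$ for each subformula $\theta=\psi_1\mathtt U^\beta\psi_2$.

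The set $N_\theta$ is meant to contain the $\rho$ for which $\mathtt X^\rho\psi$ holds. The value $v_\theta$ is meant to be the least witness of $\theta$ rounded down, or $\beta$ if there is none. Rounding is always relative to the index $\beta$ of $\theta$.

For $\theta=\psi_1\mathtt U^\beta\psi_2$, call $s$ a *$\theta$-stop* if $\psi_2\in T(s)$ or $\psi_1\notin T(s)$. A state is *consistent* if it satisfies:

**(mc1)** $T$ respects $\top$, negation and conjunction.

**(mc2)** For $\theta=\mathtt X^\beta\psi$: $0\in N_\theta$ iff $\psi\in T$, and $\beta\in N_\theta$ iff $\theta\in T$.

**(mc3)** For $\theta=\psi_1\mathtt U^\beta\psi_2$: $\theta\in T$ iff $v_\theta<\beta$. If $\psi_2\in T$ then $v_\theta=0$, and if $\psi_1,\psi_2\notin T$ then $v_\theta=\beta$.

A state is *initial* if $q\in I$ and $\phi\in T$. It is *terminal* if $q\in F$, every $N_\theta$ is empty, and every $v_\theta$ equals the index of $\theta$.

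In a sequence of states, a pair of positions $x<y$ with $\xi=y-x$ is *coherent* if the following hold.

**(X)** For every next-time subformula $\theta$ and every remainder $\rho\ge\xi$ of its index, $\rho\in N_\theta(s_x)$ iff $\rho-\xi\in N_\theta(s_y)$.

**(U)** For every until subformula $\theta$ with no $\theta$-stop in $[x,y)$, $v_\theta(s_x)=\lfloor\xi+v_\theta(s_y)\rfloor$.

Coherence is transitive, by associativity of addition and (1).

**Definition 2 (Block, Hintikka Sequence)** *A block of length $\ell\geq1$ is a sequence of states $(s_x)_{x\le\ell}$ such that:*

**(hin1)** *for $x<\ell$, the state $s_x$ is consistent, and $\mathcal A$ has a one-step transition from $q(s_x)$ to $q(s_{x+1})$ whose letter agrees with $T(s_x)$ on the propositions of $\phi$;*

**(hin2)** *for every limit $y\le\ell$, we have $P\to q(s_y)$, where $P$ is the set of values $q(s_x)$ occurring cofinally below $y$;*

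**(hin3)** *all pairs are coherent.*

*A Hintikka sequence is a block of length $\alpha$ from an initial state to a terminal state.*

By transitivity, two blocks sharing an endpoint concatenate to a block.

**Lemma 4** *$\mathcal A$ accepts a model of $\phi$ of length $\alpha$ iff there is a Hintikka sequence.*

The proof is in Appendix C.

### 3.3. Graph Construction

For an until subformula $\theta$ with index $\beta$, let $L_\theta=Rem(\beta)\cup\{*\}$. As colours, the remainders are pairwise incomparable and lie below $*$. Put

$$L=(2^Q\setminus\{\emptyset\})\times\prod_\theta L_\theta,$$

with inclusion on the first factor. The components of a colour $b$ are written $b_Q$ and $b_\theta$. Every chain in $L$ has at most $|Q|+u=h$ elements, however large the coefficients are.

The colour of a state $s$ has first component $\{q(s)\}$. Its $\theta$-component is $*$ if $s$ is a $\theta$-stop, and $v_\theta(s)$ otherwise. The *profile* of a block is $(s_0,a,s_\ell)$, where $a$ is the join of the colours of the $s_x$ with $x<\ell$.

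Let $R_i$ be the set of profiles of blocks of length $\omega^{\gamma_i}$. The set $R_0$ is given directly by (hin1) and the coherence of one pair. We now express $R_{i+1}$ in terms of $R_i$.

Fix $i<m$. Call a remainder *large* if it is at least $\omega^{\gamma_{i+1}}$, and *small* otherwise. No exponent of the instance lies strictly between $\gamma_i$ and $\gamma_{i+1}$, so small remainders are less than $\omega^{\gamma_i+1}$. For an until subformula $\theta$, let $\mu_\theta$ be the largest small remainder of its index. Let $lg(s)$ be the tuple of the sets $\{\rho\in N_\theta(s):\rho\text{ is large}\}$.

For each value $W$ of $lg$, define a coloured graph $G_{i,W}$. Its states are the $s$ with $lg(s)=W$, and its edges are the triples of $R_i$ between such states. Its limit relation contains $(b,s)$ iff

**(A1)** $b_Q\to q(s)$, and

**(A2)** $b_\theta\in\{*,\max(v_\theta(s),\mu_\theta)\}$ for every until subformula $\theta$, the maximum being that of ordinals.

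Define also an *exit relation* $\Lambda'_{i,W}$ between colours and arbitrary states. It contains $(b,s)$ iff (A1) holds together with

**(A3)** $b_\theta\in\{*,\lfloor\omega^{\gamma_{i+1}}+v_\theta(s)\rfloor\}$ for every until subformula $\theta$, and

**(A4)** $\rho\in W_\theta$ iff $\rho-\omega^{\gamma_{i+1}}\in N_\theta(s)$, for every next-time subformula $\theta$ and every large remainder $\rho$ of its index.

**Lemma 5** *A triple $(s,a,s')$ belongs to $R_{i+1}$ iff, with $W=lg(s)$, there is $b$ such that $(s,a,b)\in O_{\delta_i}(G_{i,W})$ and $(b,s')\in\Lambda'_{i,W}$.*

The proof is in Appendix D. Write $\alpha=\omega^{\gamma_m}k_m+\dots+\omega^{\gamma_0}k_0$ with $k_i\ge0$. Cutting and concatenating blocks, Lemma 4 gives the following.

**Lemma 6** *The instance is positive iff a terminal state can be reached from an initial state by $k_m$ steps in $R_m$, then $k_{m-1}$ steps in $R_{m-1}$, and so on down to $R_0$.*

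### 3.4. Collapsing the Exponents

**Theorem 1** *Let $\alpha\geq1$ be any ordinal.*

**(I)** *Replacing every gap $\delta_i$ by $[\delta_i]_h$ preserves the answer to a model-checking instance.*

**(II)** *Replacing every gap $\delta_i$ by $\min(\delta_i,u+2)$ preserves satisfiability.*

**Proof.** Represent an ordinal with exponents among $\gamma_0,\dots,\gamma_m$ by its vector of coefficients. Comparison, addition, subtraction and rounding are computed on these vectors without reference to the gaps. Hence the states, the colours, $R_0$ and the conditions (A1)–(A4) depend only on the skeleton and on $\mathcal A$.

Suppose that the replacement in (I) leaves $R_i$ unchanged. Then it leaves the graphs $G_{i,W}$ unchanged, and in these graphs $O_{\delta_i}=O_{[\delta_i]_h}$ by Lemma 3. By Lemma 5, it leaves $R_{i+1}$ unchanged. Induction on $i$ and Lemma 6 prove (I).

For satisfiability we have $h=u+1$. By Lemma 3(III), the same induction proves (II) once we show that every loop of $G_{i,W}$ is iterable. Take a loop with profile $(t,b,t)$. Condition (A1) holds for the one-state automaton.

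Suppose $b_\theta\ne*$. Then every edge of the loop has $\theta$-component $b_\theta$. So the source of every edge has $v_\theta=b_\theta$, and the corresponding block has no $\theta$-stop before its last position. The target of the first edge is also a source, possibly $t$ itself. Condition (U) therefore gives $b_\theta=\lfloor\omega^{\gamma_i}+b_\theta\rfloor$. By (1), $b_\theta=\lfloor\omega^{\gamma_i}k+b_\theta\rfloor$ for all $k\in\mathbb N$. Since $\mu_\theta<\omega^{\gamma_i+1}$, the ordinal $b_\theta=v_\theta(t)$ is at least $\mu_\theta$. This is (A2). $\square$

In particular, for every infinite $\alpha$ closed under addition, a renaming of exponents turns an LTL($\alpha$) formula into an equisatisfiable LTL($\omega^k$) formula with $k\le m(u+2)$.

*Example.* The formula $\mathtt G^{\omega^{\omega+2}}(p\Rightarrow\mathtt X^{\omega^\omega\cdot3}p')$ over $\omega^{\omega+2}$ has gaps $\omega$ and $2$, and $u=1$. It is equisatisfiable with $\mathtt G^{\omega^5}(p\Rightarrow\mathtt X^{\omega^3\cdot3}p')$ over $\omega^5$.

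The next proposition shows that $h+1$ cannot in general be lowered below $h$, that $u+2$ cannot be lowered below $u$, and that cofinalities are needed in (I).

**Proposition 1**

**(I)** *For every $k\ge1$, some automaton with $k+1$ states accepts a word of length $\alpha$ iff $\alpha=\omega^k$.*

**(II)** *For every $u\ge2$, some formula with $u$ until subformulae and indices $1$ and $\omega^\delta$ is satisfiable over $\omega^\delta$, where $\delta\geq1$, iff $\delta\ge u$.*

**(III)** *Some automaton with three states accepts a word of limit length $\alpha$ iff $\mathrm{cf}(\alpha)=\omega$.*

The proof is in Appendix E.

## 4. Computational Complexity

### 4.1. Hardness

**Lemma 7** *For every infinite $\alpha$, satisfiability and model-checking for* LTL($\omega$) *reduce in polynomial time to the same problems for* LTL($\alpha$)*, without changing the formula.*

**Proof.** The truth of an LTL($\omega$) formula at a finite position depends only on the finite positions. This settles satisfiability.

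For model-checking, add a state $q_f$ that loops on every letter, and make it the only final state. Replace $E$ by $\{q_f\}\to q_f$ and the transitions $P\to q_f$ such that $P\to q$ for some previously final $q$. The new automaton accepts exactly those $\alpha$-sequences over $\Sigma$ whose prefix of length $\omega$ was accepted before. Since $\alpha$ is fixed, the truncated gaps are computed from a finite table. $\square$

### 4.2. An Algorithm on Descriptions

Let $n$ be the length of the skeleton with all integers in binary. Let $c$ be the largest coefficient in an $\mathtt X$-index, or $1$ if there is none. Put

$$D=1+\sum_{i<m}\min(\delta_i,h+1)\le1+m(h+1).$$

**Theorem 2** *Given its description, an instance can be decided in nondeterministic space $\mathcal O(D\cdot(cn+\log|\mathcal A|))$, and in deterministic time $2^{\mathcal O(cn)}|\mathcal A|^{\mathcal O(1)}$.*

**Proof.** A state takes $\mathcal O(cn+\log|\mathcal A|)$ bits. Indeed, the sets $N_\theta$ take $\mathcal O(cn)$ bits in total, and $v_\theta$ is specified by a term of the index and one binary coefficient.

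We avoid storing subsets of $Q$. Call $P\subseteq Q$ *listed* if it is $Q$ or the left side of a limit transition. A listed set is stored as a pointer into $\mathcal A$. Write colours as pairs $(A,f)$ with $A\subseteq Q$. For a set $Z$ of profiles and a listed set $P$, the *query* $Z\langle s,q,P,f,t\rangle$ asks whether

$$(s,(A,f),t)\in Z\quad\text{for some }A\text{ with }q\in A\subseteq P.$$

Here $t$ is a state or, for profiles of open paths, a colour with listed first component. A query takes $\mathcal O(cn+\log|\mathcal A|)$ bits. The same space suffices to test consistency, coherence of a single step, and (A1)–(A4).

Queries are answered by the rules below. The sets $C_j$ and $O_j$ refer to a graph $G_{i,W}$ with limit relation $\Lambda$, and all states used in this graph are tested for $lg=W$.

1. A query to $R_0$ is checked directly. A query to $C_0$ is passed to $R_i$.

2. For $C_j^+\langle s,q,P,f,t\rangle$, guess one by one a non-empty sequence of successful queries $C_j\langle s_k,q_k,P,f_k,s_{k+1}\rangle$ leading from $s$ to $t$. Check that the $f_k$ have join $f$ and that some $q_k$ equals $q$. Only the current state, the current join and one flag are kept between queries.

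3. For $O_{j+1}\langle s,q,P,f,(B,g)\rangle$, check $B\subseteq P$ and $g\le f$, and guess $t$. Ask $C_j^+\langle s,q,P,f,t\rangle$, and ask $C_j^+\langle t,q',B,g,t\rangle$ for each $q'\in B$. This is correct by Lemma 1, because the loops found for the various $q'$ concatenate to a loop of colour exactly $(B,g)$.

4. For $O_{\omega_1}\langle s,q,P,f,b\rangle$ with $b=(B,g)$, ask $O_{h+1}\langle s,q,P,f,b\rangle$. Then guess $t$ with $(b,t)\in\Lambda$ and ask $O_{h+1}\langle t,q',B,g,b\rangle$ for one $q'\in B$. The colour of an open path is at least its final limit colour, so the last query holds iff $(t,b,b)\in O_{h+1}$. This is correct by Lemma 3(II).

5. For $C_{j+1}\langle s,q,P,f,t\rangle$, guess $b$ with $(b,t)\in\Lambda$ and ask $O_{j+1}\langle s,q,P,f,b\rangle$. For $R_{i+1}\langle s,q,P,f,t\rangle$, put $W=lg(s)$ and do the same with $\Lambda'_{i,W}$ and $O_{[\delta_i]_h}$. In both cases $b_Q$ is listed, by (A1). This is correct by Lemmas 1, 3 and 5.

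The main procedure guesses the steps of Lemma 6 one by one, using a binary counter and queries with $P=Q$. No rule uses a negative answer, so the machine can reject whenever a check fails. Passing from $R_{i+1}$ to $R_i$ takes $\mathcal O(\min(\delta_i,h+1))$ nested calls. The recursion therefore has depth $\mathcal O(D)$, which gives the space bound.

Over all $i$, $j$ and $W$, there are $2^{\mathcal O(cn)}|\mathcal A|^{\mathcal O(1)}$ queries. They can be tabulated bottom-up, rule 2 being a reachability test in a graph of that size. Lemma 6 then takes $2^{\mathcal O(n)}$ image computations. This gives the time bound. $\square$

### 4.3. Optimal Complexity Bounds

**Theorem 3** *Satisfiability and model-checking for* LTL($\alpha$)*, with instances given by descriptions, are:*

- PSPACE-*complete when the coefficients of the $\mathtt X$-indices are unary, all other integers being unary or binary;*
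- EXPSPACE-*complete when all integers are binary.*

*The upper bounds hold with an arbitrary ordinal $\alpha$ as part of the instance. The lower bounds hold for every fixed infinite $\alpha$.*

**Proof.** The depth $D$ is polynomial in the input length. The coefficient $c$ is at most the input length in the first case, and at most $2^n$ in the second. Theorem 2 and Savitch's theorem give the upper bounds.

Both problems for LTL($\omega$) are PSPACE-hard with unary integers [14] and EXPSPACE-hard with binary integers [6, Theorems 3 and 4]. Lemma 7 transfers these bounds. $\square$

Following [6], an automaton is *of level $k$* if its states can be given levels in $\{0,\dots,k\}$ with the following properties. Final states have level $k$. One-step transitions go from a level below $k$ to level $0$. In each transition $P\to q$, the largest level in $P$ is one less than the level of $q$. Such an automaton accepts only words of length $\omega^k$ [6, Lemma 11].

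**Theorem 4** *Fix an infinite $\alpha$ and a formula $\phi$. Model-checking is in* P*, and it is in* NLOGSPACE *if $\alpha<\omega^\omega$. For $\phi=\top$, it is* NLOGSPACE-*complete if $\alpha<\omega^\omega$ and* P-*complete otherwise. Non-emptiness of automata of level $k$, with $k$ in the input, is* P-*complete.*

The proof is in Appendix F.

## 5. Application: Ordinal Notations

We return to the question of [6]. Let $\alpha=\omega^\delta$ be countable, with $\delta\ge1$. A *notation* is a bijection from a decidable set of words onto $\delta+1$. Indices are now written in normal form, with these words as exponents.

Call a notation *efficient* if its domain, its order, and the value $\min(\gamma'-\gamma,k)$, for $\gamma\le\gamma'$ and unary $k$, are computable in polynomial space. For $\alpha\le\epsilon_0$, hereditary Cantor normal form is efficient, with one extra symbol for $\epsilon_0$.

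**Theorem 5**

**(I)** *Under a given notation, satisfiability for* LTL($\alpha$) *is decidable iff the order and the successor relation of the notation are decidable. In that case model-checking is decidable too.*

**(II)** *Under an efficient notation, both problems have the complexities stated in Theorem 3.*

**(III)** *If $\alpha$ is recursive, it has an efficient notation. Otherwise, satisfiability is undecidable under every notation.*

The proof is in Appendix G. Part (I) shows that descriptions are not an artificial form of input. For countable $\alpha$, any decision procedure for the logic can be used to compute the truncated gaps.

## 6. Concluding Remarks

The complexity bounds that Demri and Nowak proved for $\omega^k$ hold for all infinite ordinals. The only source of the additional exponential is the binary encoding of coefficients in next-time indices. Over uncountable ordinals, satisfiability exhibits nothing new, and model-checking depends on one additional bit for each gap.

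Theorem 1 and Proposition 1 leave an additive difference of at most 2 between the upper and lower thresholds. We have not determined the exact values. We have also not considered the control problem of [3, 6] for lengths beyond $\omega^k$.

## Appendix A: Proof of Lemma 2

We use induction on $k$ and, for fixed $k$, on the length $\ell$. Finite paths need no change, and this covers $k=0$. If $\ell$ is an infinite successor, remove the last edge, shorten the rest, and restore the edge.

Let $\ell$ be a limit, put $b=\lim(\ell)$, and let $z$ be late.

*Case 1: $\lim(y)=b$ for some limit $y\in(z,\ell)$.* Cut the path at $y$ and replace $s_y$ by $s_\ell$. The result is a shorter path with the same profile and no new limit colour. The induction hypothesis on the length applies.

*Case 2: there is no such $y$.* The limit colours in $(z,\ell)$ are then strictly below $b$, so they have height at most $k-1$. Some state occurs cofinally. Hence there are $z\le y<y'<\ell$ such that $s_y=s_{y'}$ and the colours on $[y,y')$ have join $b$.

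By induction on the length, shorten the segment $[0,y]$ to a path $\pi$ of length less than $\omega^{k+1}$. By induction on $k$, shorten $[y,y']$ to a loop $w$ of length less than $\omega^k$. Then $\pi w^\omega$, closed by $s_\ell$, has the original profile. Its length is at most $|\pi|+\omega^k<\omega^{k+1}$. $\square$

## Appendix B: Proof of Lemma 3

Call $(s,a,b)$ *free* if $b\le a$ and, for some $t$, there are a path $\pi$ with profile $(s,a,t)$ and an iterable loop $w$ with profile $(t,b,t)$.

A free triple belongs to $O_{\delta'}$ for every $\delta'>h$. Indeed, by Lemma 2 we may assume $|\pi|,|w|<\omega^{h+1}$. With $\eta=\delta'-\deg|w|\ge1$, the open path $\pi w^{\omega^\eta}$ has length $\omega^{\delta'}$ and profile $(s,a,b)$. Omitting $\pi$ shows that $(t,b,b)\in O_{\delta'}$ as well.

Now take an open path of length $\omega^\delta$ with profile $(s,a,b)$, and a late position $z$.

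*Case 1: $\lim(y)=b$ for some limit $y\in(z,\omega^\delta)$.* The part of the path from $y$ on, closed by $s_y$, is an iterable loop with profile $(s_y,b,s_y)$. The segment $[0,y]$ has profile $(s,a,s_y)$. So the triple is free.

This case always occurs when $\mathrm{cf}(\delta)>\omega$. Choose $z<z_0<z_1<\cdots$ such that the colours on each $[z_j,z_{j+1})$ have join $b$. Then $y=\sup_jz_j$ is less than $\omega^\delta$, and $\lim(y)=b$.

*Case 2: there is no such $y$.* All limit colours after $z$ then have height at most $h-1$. Let $\delta'>h$ with $\mathrm{cf}(\delta')\le\omega$. We show that $(s,a,b)\in O_{\delta'}$.

Choose a state $t$ that occurs cofinally, and $y\ge z$ with $s_y=t$. Put $y_h=y+\omega^h<\omega^\delta$. Given $y_k>y$ of tail $k\ge2$, choose $z'\in[y,y_k)$ such that the colours on $[z',y_k)$ have join $\lim(y_k)$, and put $y_{k-1}=z'+\omega^{k-1}<y_k$. This gives

$$\lim(y_1)\le\dots\le\lim(y_h).$$

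These $h$ colours have heights in $\{1,\dots,h-1\}$. Hence $h\ge2$, and $\lim(y_{k-1})=\lim(y_k)$ for some $k$. The segment $[y_{k-1},y_k]$, with its last state replaced by $s_{y_{k-1}}$, is an iterable loop $w$.

Choose $y'>y_h$ such that $s_{y'}=t$ and the colours on $[y,y')$ have join $b$. Let $\pi_1$ and $\pi_2$ be the segments $[y,y_{k-1}]$ and $[y_{k-1},y']$. By Lemma 2, we may replace $\pi_1$, $w$ and $\pi_2$ by paths of length less than $\omega^h$ with the same profiles. For every ordinal $\varepsilon\ge h$, put

$$w_\varepsilon=\pi_1\,w^{\omega^{\varepsilon-\deg|w|}}\,\pi_2 .$$

This is a path, because $w$ is iterable. It has profile $(t,b,t)$, and $\deg|w_\varepsilon|=\varepsilon$.

Since $\mathrm{cf}(\delta')\le\omega$, there are ordinals $h\le\varepsilon_0\le\varepsilon_1\le\dots<\delta'$ with $\sup_j(\varepsilon_j+1)=\delta'$. Shorten $[0,y]$ to a path $\pi$ of length less than $\omega^{h+1}$. Then $\pi w_{\varepsilon_0}w_{\varepsilon_1}\cdots$ has length $\omega^{\delta'}$ and profile $(s,a,b)$.

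*Conclusion.* The two cases give $O_\delta\subseteq O_{\delta'}$ whenever $\delta,\delta'>h$ and $\mathrm{cf}(\delta')\le\omega$. This proves (I).

If $\mathrm{cf}(\delta)>\omega$, then $O_\delta$ is exactly the set of free triples. We saw that free triples satisfy the condition in (II). Conversely, if that condition holds, closing both open paths by $t$ shows that the triple is free. This proves (II).

If every loop is iterable, Lemma 1 shows that every triple of $O_{h+1}$ is free. This proves (III). $\square$

## Appendix C: Proof of Lemma 4

Suppose that $r$ is an accepting run on a model $\sigma$ of $\phi$. For $x<\alpha$, put $q(s_x)=r(x)$ and let $T(s_x)$ be the set of subformulae true at $x$. For $\theta=\mathtt X^\beta\psi$, let $N_\theta(s_x)$ be the set of remainders $\rho$ such that $\mathtt X^\rho\psi$ holds at $x$. For an until subformula $\theta$ with index $\beta$, let $d_\theta(x)$ be its least witness at $x$, or $\beta$ if there is none, and put $v_\theta(s_x)=\lfloor d_\theta(x)\rfloor$. Let $s_\alpha$ be a terminal state with $q(s_\alpha)=r(\alpha)$, and put $d_\theta(\alpha)=\beta$.

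Conditions (hin1) and (hin2) are immediate. Let $x<y\le\alpha$ and $\xi=y-x$. Condition (X) follows from $x+\rho=y+(\rho-\xi)$, both sides of the equivalence being false if $y=\alpha$. If $[x,y)$ contains no $\theta$-stop, then $d_\theta(x)=\min(\beta,\xi+d_\theta(y))$, and (U) follows from (1).

Conversely, take a Hintikka sequence, and let $\sigma(x)$ be a letter provided by (hin1) at $x$. Then $\mathcal A$ accepts $\sigma$. We show by induction on the subformula $\theta$ that $\theta\in T(s_x)$ iff $\sigma,x\models\theta$, for all $x<\alpha$. The atomic and Boolean cases follow from (hin1) and (mc1).

*Case 1: $\theta=\mathtt X^\beta\psi$.* For $\beta=0$, use (mc2). Let $\beta>0$. If $x+\beta<\alpha$, then (X) for the pair $(x,x+\beta)$ and (mc2) give $\theta\in T(s_x)$ iff $\psi\in T(s_{x+\beta})$. Otherwise $\alpha-x\le\beta$, and (X) for the pair $(x,\alpha)$ gives $\theta\notin T(s_x)$.

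*Case 2: $\theta=\psi_1\mathtt U^\beta\psi_2$.* Let $y$ be the first $\theta$-stop in $[x,\alpha)$, or $\alpha$ if there is none. Then $v_\theta(s_x)=\lfloor(y-x)+v_\theta(s_y)\rfloor$, by (U) if $y>x$ and trivially if $y=x$.

If $y<\alpha$ and $\psi_2$ holds at $y$, then $v_\theta(s_y)=0$. So $v_\theta(s_x)<\beta$ iff $y-x<\beta$, which holds iff $\sigma,x\models\theta$. Otherwise $\theta$ is false at $x$ and $v_\theta(s_y)=\beta$, whence $v_\theta(s_x)=\beta$. In both situations (mc3) concludes. $\square$

## Appendix D: Proof of Lemma 5

Put $z_x=\omega^{\gamma_i}\cdot x$ for $x\le\omega^{\delta_i}$, so that the last $z_x$ is $\omega^{\gamma_{i+1}}$. Consider a sequence of states $(s_z)_{z\le\omega^{\gamma_{i+1}}}$ in which every piece $[z_x,z_{x+1}]$ is a block. Let $a_x$ be the colour in the profile of that piece, and put $W=lg(s_0)$.

**Claim.** *Let $x$ be a limit, let $y=z_x$, and let $b=\lim(x)$ be computed from the colours of the pieces. Suppose that every proper initial segment $[0,z]$ with $0<z<y$ is a block. If $y<\omega^{\gamma_{i+1}}$, then $[0,y]$ is a block iff $lg(s_y)=W$ and $(b,s_y)$ satisfies (A1) and (A2). If $y=\omega^{\gamma_{i+1}}$, then $[0,y]$ is a block iff $(b,s_y)\in\Lambda'_{i,W}$.*

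By transitivity, $[0,y]$ is a block iff (hin2) holds at $y$ and $(z,y)$ is coherent for all sufficiently large $z<y$. The component $b_Q$ is the set of automaton states occurring cofinally below $y$. So (hin2) at $y$ is (A1).

Let $e=tail(y)=\gamma_i+tail(x)$. Then $\gamma_i<e\le\gamma_{i+1}$, with equality exactly at the last position. For sufficiently large $z<y$, we have $y-z=\omega^e$.

Consider (X). A remainder is at least $\omega^e$ iff it is large. For $z<y$ and large $\rho$ we have $\rho-z=\rho$, so coherence of $(0,z)$ gives $lg(s_z)=W$. Thus, for sufficiently large $z$, condition (X) for $(z,y)$ says that

$$\rho\in W_\theta\iff\rho-\omega^e\in N_\theta(s_y)\quad\text{for all }\theta\text{ and all large }\rho.$$

For $e=\gamma_{i+1}$, this is (A4). For $e<\gamma_{i+1}$ we have $\rho-\omega^e=\rho$, and it says that $lg(s_y)=W$.

Consider (U) for a subformula $\theta$. If $\theta$-stops are cofinal below $y$, the condition is void and $b_\theta=*$. Otherwise some final segment below $y$ has no $\theta$-stop. On this segment $v_\theta$ is non-increasing, by (U) and the inequality $\lfloor\xi+v\rfloor\ge v$ for remainders $v$. So $v_\theta$ is eventually constant, and $b_\theta$ is this constant. Thus, for sufficiently large $z$, condition (U) for $(z,y)$ says that

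$$b_\theta\in\{*,\lfloor\omega^e+v_\theta(s_y)\rfloor\}.$$

For $e=\gamma_{i+1}$, this is (A3). Let $e<\gamma_{i+1}$. If $v$ is large, then $\omega^e+v=v$. If $v$ is small, then $\omega^e+v$ lies above all small remainders and below all large ones, so it rounds to $\mu_\theta$. Hence $\lfloor\omega^e+v\rfloor=\max(v,\mu_\theta)$, and the condition is (A2). This proves the Claim.

Now take a block of length $\omega^{\gamma_{i+1}}$ with profile $(s,a,s')$. As seen above, $lg$ equals $W$ at every position but the last. By the Claim, the states $s_{z_x}$ and colours $a_x$, for $x<\omega^{\delta_i}$, form an open path of $G_{i,W}$. Its profile $(s,a,b)$ satisfies $(b,s')\in\Lambda'_{i,W}$.

Conversely, take such an open path. Replace each edge by a block of length $\omega^{\gamma_i}$ having that edge as its profile, and append $s'$. By induction on $x\geq1$, the segment $[0,z_x]$ is a block. Successor steps are concatenations, and limit steps follow from the Claim. The whole sequence is therefore a block with profile $(s,a,s')$. $\square$

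## Appendix E: Proof of Proposition 1

**(I)** Take states $r_0,\dots,r_k$, with $r_0$ initial and $r_k$ final. Take one-step transitions from $r_j$ to $r_0$ for $j<k$, and limit transitions $\{r_0,\dots,r_{j-1}\}\to r_j$ for $1\le j\le k$. The unique run is in state $r_{tail(x)}$ at each $x>0$, and it stops at $\omega^k$.

**(II)** Put $\alpha=\omega^\delta$ and $p_u=\neg\top$, and consider

$$\mathtt G^\alpha\mathtt X^1\Big(\neg p_1\wedge\bigwedge_{j=1}^{u-1}(\neg p_{j+1})\,\mathtt U^\alpha(p_j\wedge\neg p_{j+1})\Big).$$

In a model of this formula, $p_1$ holds at no successor, and every $x>0$ satisfying $p_{j+1}$ is a limit of positions satisfying $p_j$. By induction, every $x>0$ satisfying $p_j$ has tail at least $j$. Since $p_{u-1}$ holds cofinally in $\alpha$, we get $\delta\ge u$.

Conversely, if $\delta\ge u$, a model is obtained by making $p_j$, for $j<u$, true exactly at the non-zero positions of tail at least $j$.

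**(III)** Take an initial state $r_0$, a state $r_1$ and a final state $q_f$. Allow all one-step transitions within $\{r_0,r_1\}$, and the limit transitions $\{r_0\}\to r_0$ and $\{r_0,r_1\}\to q_f$. In an accepting run of length $\alpha$, the occurrences of $r_1$ are cofinal in $\alpha$ but in no smaller limit. So they have order type $\omega$.

Conversely, if $\mathrm{cf}(\alpha)=\omega$, place $r_1$ on a cofinal $\omega$-sequence of pairwise non-adjacent successor positions, and $r_0$ at all other positions below $\alpha$. $\square$

## Appendix F: Proof of Theorem 4

The upper bounds follow from Theorem 2, since $c$ and $n$ are constant. If $\alpha<\omega^\omega$, then $D\le1+\deg(\alpha)$ is constant too. For automata of level $k$, use the instance $(\omega^k,\top,\mathcal A)$, whose skeleton has constant length.

For NLOGSPACE-hardness, turn a directed graph into a one-letter automaton whose initial state is the source. Make the target $q_f$ final, give it a loop, and take $\{q_f\}\to q_f$ as the only limit transition. The automaton accepts a word of length $\alpha$ iff the target is reachable.

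For P-hardness, we reduce the monotone circuit value problem, which is P-complete [8]. After inserting copy gates, we may assume that the circuit has layers $1,\dots,k-1$. Layer 1 consists of constants, every other gate reads the preceding layer, and the output gate $g^*$ is in the last layer.

View a gate as a family of *clauses*, each a set of gates of the preceding layer. The gate is true iff each of its clauses contains a true gate. Thus a conjunction has two singleton clauses and a disjunction has one clause. The constant true has no clause, and the constant false has one empty clause. Clauses of different gates are regarded as distinct.

The automaton has one letter and the following states:

- $r_j$ of level $j$, for $0\le j<k$, with $r_0$ initial;
- keys $\kappa_1,\dots,\kappa_{k-1}$, of level 0;
- every clause of a gate of layer $j$, with level $j$;
- a final state $q_f$ of level $k$.

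There is a one-step transition from every state other than $q_f$ to every state of level 0. Put $Z_j=\{r_0,\dots,r_j\}$. For a gate $g$ of layer $j$, let $P_g$ consist of $Z_j$, the keys $\kappa_1,\dots,\kappa_{j-1}$, all clauses of layers below $j$, and the clauses of $g$. The limit transitions are:

- $Z_{j-1}\to r_j$, for $1\le j<k$;
- $Z_{j-1}\cup\{\kappa_j\}\to\tau$, for every clause $\tau$ of layer $j$;
- $P_g\to\tau$, whenever $g\in\tau$;
- $P_{g^*}\to q_f$.

This is an automaton of level $k$, computable in logarithmic space. We show by induction on the layer $j$ of $g$ that $P_g$ is the set of cofinal states of some open run iff $g$ is true. An open run is a run of limit length without its last state.

Suppose that $P_g$ is such a set, and let $\tau$ be a clause of $g$. Then $\tau$ occurs inside a final segment that stays in $P_g$, so it is entered by a limit transition whose left side is contained in $P_g$. Since $\kappa_j\notin P_g$, this left side is $P_{g'}$ for some $g'\in\tau$. By induction, $g'$ is true. Hence $g$ is true.

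For the converse, call a set $P$ with $r_0\in P$ and $q_f\notin P$ *good* if each of its states is reachable from $r_0$ by a run staying in $P$. If $P$ is good, repeat these runs cyclically $\omega$ times, returning to $r_0$ by one step after each. This gives an open run inside $P$ whose set of cofinal states is $P$. Consequently, if $P\to q$, then $q$ is reachable inside $P\cup\{q\}$.

It follows by induction that all the sets $Z_l$ and $Z_{l-1}\cup\{\kappa_l\}$ are good. We show, again by induction on the layer, that $P_g$ is good when $g$ is true. The states $r_l$, the keys and the clauses of lower layers are reachable inside $P_g$ through the good sets just mentioned. Each clause of $g$ contains a true gate $g'$, and is reachable through the good set $P_{g'}\subseteq P_g$.

Thus the automaton accepts a word iff $g^*$ is true, and such a word has length $\omega^k$. For a fixed $\alpha\ge\omega^\omega$, add a loop on $q_f$ and the transition $\{q_f\}\to q_f$. Since $\omega^k+\alpha=\alpha$, the resulting automaton accepts a word of length $\alpha$ iff $g^*$ is true. $\square$

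## Appendix G: Proof of Theorem 5

**(I)** Suppose that the order and the successor relation are decidable. We can sort the exponents of an instance. For $\gamma<\gamma'$, we can find $\gamma+1$ by exhaustive search, so at most $h+1$ searches compute $\min(\gamma'-\gamma,h+1)$. All gaps are countable, so this yields the description, and Theorem 2 applies.

Conversely, suppose that satisfiability is decidable. The formula $\mathtt F^{\omega^{\gamma'}}p\wedge\neg\mathtt F^{\omega^\gamma}p$ is satisfiable iff $\gamma<\gamma'$. This decides the order. For $\gamma<\gamma'$, put $\psi=\mathtt X^{\omega^\gamma}p$ and consider

$$\psi\wedge\mathtt G^\alpha(\psi\Rightarrow\mathtt X^{\omega^\gamma}\psi)\wedge\mathtt F^{\omega^{\gamma'}}\neg\psi .$$

The truth value of $\psi$ is constant on each interval $[\omega^\gamma k,\omega^\gamma(k+1))$. So the first two conjuncts force $\psi$ at all positions below $\omega^{\gamma+1}$, and the formula is unsatisfiable if $\gamma'=\gamma+1$. If $\gamma'>\gamma+1$, it is satisfied by making $p$ true exactly below $\omega^{\gamma+1}$. This decides the successor relation.

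**(II)** An efficient notation lets us compute the description in polynomial space, and the description has polynomial length. So the upper bounds of Theorem 3 apply. The lower bounds use only the exponents $0$ and $1$.

**(III)** If satisfiability is decidable under some notation, then (I) shows that $\delta$ is recursive, and hence so is $\alpha$.

Conversely, let $\alpha$ be recursive and write $\delta=\omega\eta+k$ with $k\in\mathbb N$. Take a decidable well-order of type $\eta+1$ on an initial segment of $\mathbb N$. We use the usual padding argument (see [9] for stronger results). Name the element $i$ by the transcript of a fixed machine computing the order on $\{0,\dots,i\}$. Such names can be recognized in polynomial time, and two of them are compared by reading the transcript for the larger integer.

Name the ordinal $\omega\xi+j\le\delta$ by the name of $\xi$ together with $j$ in binary. The order is lexicographic. For $\omega\xi+j\le\omega\xi'+j'$, the difference is $j'-j$ if $\xi=\xi'$, and is infinite otherwise. This notation is therefore efficient. $\square$
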